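\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,url}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{pro}{Problem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\title{Almost sharp bounds on the number of congruent copies of a generic pattern in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many congruent copies of a fixed $k$-point pattern can be spanned by $n$ points in $\R^d$? This generalisation of the Erd\H os Unit Distance problem goes back to Erd\H os and Purdy. We show that for every fixed $d\ge3$ and almost every pattern, the maximum lies between $n^{1+c/k}$ and $n^{1+C(\log k)^4/k}$ up to constant factors, where $c,C>0$ depend only on $d$. Thus the exponent tends to $1$ in every dimension, and we determine the rate up to a logarithmic factor. For comparison, the previous upper bound in $\R^3$ was $O(n^{5/3+\eps})$, and in $\R^d$ some patterns occur $\Omega(n^{\lfloor d/2\rfloor})$ times. We deduce an almost quadratic bound on the number of similar copies, and an almost linear bound on the number of long braced chains.
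\end{abstract}

\section{Introduction}

Let $u_d(n)$ be the largest number of unit distances among $n$ points in $\R^d$. Erd\H os \cite{E46} conjectured in 1946 that $u_2(n)=n^{1+o(1)}$. In 2026 this was disproved by OpenAI (see \cite{Alon}), and Sawin \cite{Saw} showed that $u_2(n)>n^{1.014}$ for infinitely many $n$. In the same year, the upper bound $O(n^{4/3})$ of Spencer, Szemer\'edi and Trotter \cite{SST} was improved by a small power of $n$ \cite{OAI,Sol}. In dimension $3$, Erd\H os \cite{E60} and Zahl \cite{Zahl} proved that
\[u_3(n)=\Omega\left(n^{4/3}\log\log n\right)\qquad\text{and}\qquad u_3(n)=O\left(n^{295/197+\eps}\right),\]
respectively. In neither dimension is the correct exponent known.

Larger configurations can be easier to count than single distances. Palsson, Senger and Sheffer \cite{PSS} considered $k$-chains, that is, sequences of $k+1$ points in which the distances between consecutive points are prescribed. Frankl and Kupavskii \cite{FK} determined their maximum number up to logarithmic factors in the plane for $k\equiv0,2\pmod 3$, and in $\R^3$ for even $k$. They asked more broadly which generalisations of the Unit Distance problem can be solved. Chains are flexible, and the extremal constructions rely on this. Here we study the rigid case, in which all distances are prescribed.

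Let $1\le e\le d$. A \emph{pattern} is a sequence $A=(a_1,\dots,a_k)$ of $k\ge2$ distinct points of $\R^e$. A \emph{copy} of $A$ in $\R^d$ is a sequence $(p_1,\dots,p_k)$ with $\|p_i-p_j\|=\|a_i-a_j\|$ for all $i,j$. We denote by $F^d_A(n)$ the maximum number of copies of $A$ in a set of $n$ points in $\R^d$. For $k=2$ this is $2u_d(n)$. The problem of estimating $F^d_A(n)$ was raised for simplices by Erd\H os and Purdy \cite{EP}, and it also arises in geometric pattern matching; see \cite{ATT} and \cite[Chapter 6]{BMP}. In dimension $3$ the following is known.

\begin{thm}[\'Abrego and Fern\'andez-Merchant \cite{AF}; Agarwal and Sharir \cite{AS}]\label{known}
For every triangle $A$ and every $\eps>0$ we have
\[F^3_A(n)=\Omega\left(n^{4/3}\right)\qquad\text{and}\qquad F^3_A(n)=O\left(n^{5/3+\eps}\right).\]
\end{thm}

The upper bound extends to all non-collinear patterns, and we are not aware of a better published bound for larger patterns in general position. In higher dimensions, points on pairwise orthogonal circles span $\Omega(n^{\lfloor d/2\rfloor})$ copies of a suitable simplex.

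We call $A$ \emph{generic} if its $ke$ coordinates are algebraically independent over $\Q$. Almost every pattern is generic, in the sense of both measure and category. Our main result shows that large generic patterns can be repeated only slightly more than linearly often, whatever the dimension. All logarithms are base $2$.

\begin{thm}\label{main}
For every $d\ge3$ there is a constant $C_d$ such that for all $1\le e\le d$ and every generic $k$-point pattern $A$ in $\R^e$ we have
\[F^d_A(n)=\Omega\left(n^{1+\frac1{2d^2k}}\right)\qquad\text{and}\qquad F^d_A(n)=O\left(n^{1+C_d\frac{\log^4k}{k}}\right).\]
The implied constants depend only on $d$ and $k$.
\end{thm}

The upper bound is of interest when $k$ is large in terms of $d$. It says nothing new about $u_d(n)$ or about triangles. Some largeness assumption is unavoidable, since every acute triangle has $\Theta(n^3)$ copies on three orthogonal circles in $\R^6$. Genericity cannot be dropped either: in $\R^3$ there are arbitrarily large patterns with $\Omega(n^{4/3})$ copies (see Remark~\ref{special}).

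Next, we consider similar copies, in which all distances are multiplied by a common positive factor. Elekes and Erd\H os \cite{EE} showed that every planar pattern has $n^{2-o(1)}$ similar copies in some set of $n$ points in the plane. In $\R^3$, Sharir, Sheffer and Zahl \cite{SSZ} proved the upper bound $O(n^{15/7})$ for triangles, and in $\R^6$ there can be $\Theta(n^3)$. For large generic patterns the exponent stays close to $2$ in every dimension.

\begin{thm}\label{similar}
Let $d$, $C_d$ and $A$ be as in Theorem~\ref{main}. Then any $n$ points in $\R^d$ span
\[O\left(n^{2+C_d\frac{\log^4k}{k}}\right)\]
similar copies of $A$.
\end{thm}

By \cite{EE}, the number $2$ in the exponent cannot be decreased when $e\le2$.

Finally, we return to chains. For $k\ge d$, fix positive numbers $\delta_{ij}$ for all $1\le i<j\le k+1$ with $j-i\le d$. A \emph{braced $k$-chain} in $\R^d$ is a sequence $(p_1,\dots,p_{k+1})$ with $\|p_i-p_j\|=\delta_{ij}$ for all these pairs. For ordinary chains the exponent grows linearly with $k$. Bracing reverses this behaviour.

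\begin{thm}\label{braced}
Let $k\ge d\ge3$. If the numbers $\delta_{ij}$ are algebraically independent, then any $n$ points in $\R^d$ span $O\big(n^{1+C_d\log^4(k+1)/k}\big)$ braced $k$-chains.
\end{thm}

Genericity has helped in related problems before. Matou\v sek \cite{Mat} and Alon, Buci\'c and Sauermann \cite{ABS} proved almost linear bounds on the number of unit distances for typical norms. In Theorem~\ref{main} the norm is Euclidean, and only finitely many parameters are generic. Laczkovich and Ruzsa \cite{LR} showed that a transcendental cross-ratio forces the number of similar copies of a planar pattern to be $o(n^2)$, and Konyagin and \L aba \cite{KL} studied sums of transcendental dilates. In these last two problems, transcendence does not change the exponent.

The proof of the upper bound starts from the fact that a formal deformation of a generic pattern extends to a formal deformation of the whole point set. Every copy therefore has a Taylor expansion. We cover the truncated expansions of the copies through a given point by few semialgebraic sets, and ask how the dimension of these sets depends on the order of truncation. The distance equations force this dimension to grow slowly. The independent motions of the $k$ points force it to grow exponentially, unless it is zero. Comparing the two estimates shows that few copies pass through a point.

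Infinitesimal deformations were used in incidence geometry by Dvir, Garg, Oliveira and Solymosi \cite{DGOS} and by Raz and Solymosi \cite{RS}, and differentiation in a field appears in \cite{OAI}. Our counting tool is the polynomial partitioning of Guth and Katz \cite{GK}, applied recursively with constant degree as in \cite{ST,AMS}.

\section{Preliminaries}

The \emph{complexity} of a semialgebraic set is the least $c$ such that the set can be described by sign conditions on at most $c$ real polynomials of degree at most $c$. We call a semialgebraic set \emph{tame} if its complexity and its ambient dimension are $O(1)$. No bound on the coefficients is assumed. We use the following standard facts; see \cite{BCR,vdD}.

\begin{itemize}
\item[(S1)] A set defined from tame sets by a first-order formula of bounded length is tame. Semialgebraic maps do not increase dimension, and injective ones preserve it. A tame set of dimension $0$ has $O(1)$ points.
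\item[(S2)] A tame set is a disjoint union of $O(1)$ tame \emph{cells}. A cell of dimension $m$ is mapped injectively to $\R^m$ by some coordinate projection.
\item[(S3)] Given $O(1)$ linear maps, a tame set is a disjoint union of $O(1)$ tame $C^1$ submanifolds, on each of which all these maps have constant rank.
\item[(S4)] A tame set of dimension $m$ is contained in a real algebraic set of dimension $m$ that is defined by polynomials of degree $O(1)$.
\end{itemize}

By the theorem of Guth and Katz \cite{GK}, for any $T$ points in $\R^m$ and any $\Delta\ge1$ there is a nonzero polynomial $f$ of degree at most $\Delta$ such that every connected component of $\{f\ne0\}$ contains $O_m(T/\Delta^m)$ of the points. Barone and Basu \cite{BB} proved that if $V$ is a real algebraic set of real dimension $r$ defined by polynomials of degree $O(1)$, and $\deg f\le\Delta$, then $V\cap\{f\ne0\}$ has $O(\Delta^r)$ connected components. These results give the following variant of the partition trees of \cite{AMS}.

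\begin{lem}\label{partition}
Fix positive integers $M,c$ and reals $r>0$ and $0<\eta<1$. Any set of at most $T$ points in $\R^M$ can be partitioned into classes so that
\begin{itemize}
\item[(i)] each class is contained in a tame set of dimension at most $r/\eta$;
\item[(ii)] every semialgebraic set $X$ of dimension at most $r$ and complexity at most $c$ contains points from $O(T^{2\eta})$ classes.
\end{itemize}
The implied constants depend only on $M,c,r$ and $\eta$.
\end{lem}

\begin{proof}
We prove the statement for point sets contained in a tame set $Y$ of dimension $m$, by induction on $m$. The constants may also depend on the complexity of $Y$. If $m\le r/\eta$, a single class suffices. Otherwise, by (S2) and induction, we may assume that $Y$ is a cell with an injective coordinate projection $\pi\colon Y\to\R^m$.

Let $\Delta$ be a large constant, and take a partitioning polynomial $f$ of degree at most $\Delta$ for the projected points. The points with $f\circ\pi=0$ lie in a tame set of dimension less than $m$, and we partition them using the induction hypothesis. We group the remaining points according to the component of $\{f\ne0\}$ that contains their projection. Then we repeat the procedure in each group, with the same $Y$ and $\Delta$.

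Each group has at most $K_0T/\Delta^m$ points. By (S4) and the bound of Barone and Basu, $X$ meets at most $K_0\Delta^r$ groups. Here $K_0\ge1$ does not depend on $\Delta$. We choose $\Delta$ with $\Delta^r\ge2K_0^3$. Since $m>r$, the sizes of the groups at least halve at each step, so the procedure terminates. The maximum number $\varphi(T)$ of classes met by $X$ satisfies $\varphi(T)=0$ for $T<1$, and
\[\varphi(T)\le K_1T^{2\eta}+K_0\Delta^r\varphi(K_0T/\Delta^m)\]
for some constant $K_1$. Since $\eta m>r$, we have $K_0\Delta^r(K_0/\Delta^m)^{2\eta}\le K_0^3\Delta^{-r}\le\frac12$. Hence $\varphi(T)\le2K_1T^{2\eta}$.
\end{proof}

We now describe the deformation. Let $A$ be generic, and write $a_j=(a_{j1},\dots,a_{je})$. Introduce variables $z_j=(z_{j1},\dots,z_{je})$ for $j\in[k]$. Let $\R[[z]]$ be the ring of formal power series in these $ke$ variables, and let $\m$ be its maximal ideal. Put $\hat a_j=a_j+z_j$.

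\begin{lem}\label{taylor}
There is a ring homomorphism $\tau\colon\R\to\R[[z]]$ such that $\tau x$ has constant term $x$ for every $x\in\R$, and $\tau a_{j\beta}=a_{j\beta}+z_{j\beta}$ for all $j,\beta$.
\end{lem}

\begin{proof}
Extend the coordinates of $A$ to a transcendence basis $B$ of $\R$ over $\Q$, and let $\tau$ fix the additional elements. This defines $\tau$ on $\Q[B]$. Nonzero elements are mapped to units, so $\tau$ extends to $\Q(B)$. Suppose that $\tau$ is defined on a field $E$ with $\Q(B)\subseteq E\subseteq\R$, and let $f$ be the minimal polynomial over $E$ of some $x\in\R$. Since $x$ is a simple root of $f$, Hensel's lemma gives a root of $\tau f$ in $\R[[z]]$ with constant term $x$. Thus $\tau$ extends to $E(x)$, and Zorn's lemma finishes the proof.
\end{proof}

We apply $\tau$ to vectors, matrices and affine maps entry by entry. Let $\A_\ell=\R[[z]]/\m^{\ell+1}$, whose elements we identify with polynomials of degree at most $\ell$. For $x,y\in\A_\ell^d$ we write $\langle x,y\rangle=\sum x_iy_i$ and $\|x\|^2=\langle x,x\rangle$.

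Let $\J_\ell$ be the set of affine maps $h(x)=Lx+t$ from $\A_\ell^e$ to $\A_\ell^d$. Such a map has
\[N:=d(e+1)\]
entries in $\A_\ell$, and we regard $\J_\ell$ as a finite-dimensional real vector space. The \emph{$\ell$-jet} of an affine map $g\colon\R^e\to\R^d$ is the image of $\tau g$ in $\J_\ell$. In particular, the $0$-jet of $g$ is $g$. Since $\tau$ is a homomorphism, we have
\begin{equation}\label{evaluation}
(\tau g)(\hat a_j)=\tau\big(g(a_j)\big).
\end{equation}
The map $\tau$ is not semialgebraic. It will only be used to produce finitely many points and the coefficients of polynomial equations.

\section{Bounds for congruent copies}

Throughout this section $A$ is a generic $k$-point pattern in $\R^e$. We prove the lower bound of Theorem~\ref{main} in Section~\ref{seclower}. The two estimates for jets are proved in Sections~\ref{secup} and~\ref{secdown}, and they are combined in Section~\ref{secupper}.

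\subsection{Lower bound}\label{seclower}

We combine rational rotations with a generalised arithmetic progression, in the spirit of the constructions in \cite{EE}.

Let $q$ be an odd prime. By Jacobi's four-square theorem there are $8(q+1)$ quaternions $w$ with integer coordinates and $w\bar w=q$. The maps $x\mapsto wx\bar w/q$ give $4(q+1)$ distinct rotations of $\R^3$, whose matrices have entries in $\frac1q\Z$. A rotation is determined by its first two columns, so one of these columns takes at least $\sqrt q$ values. Swapping the two columns if necessary, and extending by the identity to $\R^d$, we obtain a set $\mathcal R$ of at least $\sqrt q$ linear isometric embeddings $\R^e\to\R^d$ with entries in $\frac1q\Z$.

For $s=1,2$ let
\[P_s=\Big\{\frac1q\sum_{j,\beta}a_{j\beta}\,x_{j\beta}\ :\ x_{j\beta}\in\{-sq,\dots,sq\}^d\Big\}.\]
The numbers $a_{j\beta}$ are linearly independent over $\Q$, so $|P_s|=\Theta(q^{dek})$. For $R\in\mathcal R$ and $t\in P_1$, the sequence $(Ra_1+t,\dots,Ra_k+t)$ is a copy of $A$ in $P_2$. These copies are distinct, since by linear independence $R(a_2-a_1)$ determines the rational matrix $R$. Thus $P_2$ spans $\Omega(q^{dek+1/2})$ copies. Taking the largest prime $q$ with $|P_2|\le n$, we obtain $F^d_A(n)=\Omega(n^{1+1/(2dek)})$. This implies the lower bound in Theorem~\ref{main}.

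\begin{remark}\label{special}
For a non-collinear pattern with integer coordinates in $\R^3$, the same rotations and a box in $\frac1q\Z^3$ give $\Omega(q^4)$ copies on $O(q^3)$ points. So every such pattern has $\Omega(n^{4/3})$ copies.
\end{remark}

\subsection{Doubling the order of the jets}\label{secup}

Fix a set $P$ of $n$ points in $\R^d$. For each copy $(p_1,\dots,p_k)$ of $A$ in $P$, choose an affine isometric embedding $g\colon\R^e\to\R^d$ with $g(a_j)=p_j$ for all $j$. Let $G$ be the set of these maps, and let $T=|G|$. For $G'\subseteq G$, a \emph{$j$-fibre} of $G'$ is a set of the form $\{g\in G':g(a_j)=p\}$ with $p\in P$.

\begin{defi}
Let $G'\subseteq G$ and $I\subseteq[k]$, and let $r>0$ and $\lambda\ge0$ be reals. The pair $(G',I)$ is \emph{$(\ell,r,\lambda)$-thin} if, for every $j\in I$, the $\ell$-jets of the maps in any $j$-fibre of $G'$ can be covered by $O(T^\lambda)$ tame subsets of $\J_\ell$ of dimension at most $r$.
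\end{defi}

We shall use two parameters $0<\eta,\theta<1$, which will be chosen in terms of $d$ and $k$. In Propositions~\ref{up} and~\ref{down}, the constants implicit in the conclusion depend on those in the hypothesis and on the fixed parameters, but not on $P$ or $A$. We apply these propositions a bounded number of times, so all constants ultimately depend only on $d$ and $k$.

The next lemma rules out the orthogonal motions that occur in the constructions with orthogonal circles. It is the only place in the proof of the upper bound where we need the Euclidean form to be positive definite.

\begin{lem}\label{orthogonal}
There is $\mu=\mu(d)$ with the following property. If $I\subseteq[k]$ has at least $\mu$ elements, and $M_i$ is a nonzero real $d\times e$ matrix for each $i\in I$, then
\[\langle M_i(a_j-a_i),\,M_j(a_j-a_i)\rangle\ne0\qquad\text{for some } i,j\in I.\]
\end{lem}

\begin{proof}
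We may assume that every $M_i$ has operator norm $1$. For $x=(a,M)$ and $x'=(a',M')$ put
\[\Phi(x,x')=\langle M(a'-a),\,M'(a'-a)\rangle.\]
This is a polynomial of degree at most $3$ in each of $x$ and $x'$. Suppose that $\Phi$ vanishes at all pairs of the points $x_i=(a_i,M_i)$.

Let $X$ be the set of those $(a,M)$ with $\|M\|=1$ that are zeros of every polynomial of degree at most $3$ vanishing at all the $x_i$. For $x\in X$ we have $\Phi(x,x_j)=0$ for all $j\in I$, and therefore $\Phi(x,\cdot)$ vanishes on $X$. Thus $\Phi=0$ on $X\times X$.

The complexity of $X$ is bounded in terms of $d$ alone, and so is the complexity of its projection $X'$ to the coordinate $a$. If $\dim X'<e$, then by (S4) the points $a_i$, $i\in I$, are zeros of a nonzero polynomial of degree at most $D=D(d)$. This is impossible for $\mu\ge\binom{D+d}{d}$. Indeed, the interpolation determinant of $\binom{D+e}{e}$ points is a nonzero rational polynomial in their coordinates, and these coordinates are algebraically independent. Hence $\dim X'=e$.

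Cover the matrices of norm $1$ by finitely many balls of radius $\frac14$ with centres of norm $1$. For one of the centres $M_0$, the set of those $a$ for which there is $(a,M)\in X$ with $\|M-M_0\|\le\frac14$ has dimension $e$, and so it contains an open ball. Let $v$ be a unit vector with $\|M_0v\|=1$. We can then find $(a,M),(a',M')\in X$ such that $a'-a$ is a nonzero multiple of $v$, and both $Mv$ and $M'v$ are within $\frac14$ of the unit vector $M_0v$. At this pair $\Phi$ is positive, a contradiction.
\end{proof}

The following proposition doubles the order of the jets, while the dimension is multiplied by a factor that does not depend on the order.

\begin{prop}\label{up}
Assume that $\theta k\ge2\mu$, and let $b=\lceil2\mu/\theta\rceil$. If $(G',I)$ is $(\ell,r,\lambda)$-thin, then there are $G''\subseteq G'$ and $I'\subseteq I$ with $|G''|\ge2^{-k}|G'|$ and $|I'|\ge|I|-\theta k$ such that $(G'',I')$ is
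\[\Big(2\ell+1,\ \frac{N}{\eta}\,r,\ \lambda+4b\eta\Big)\text{-thin}.\]
\end{prop}

\begin{proof}
We compute in $\A=\A_{2\ell+1}$. For $p\in\R^d$ write $\tau p=p^-+p^+$, where $p^-$ consists of the terms of degree at most $\ell$. The entries of $p^+$ lie in $\m^{\ell+1}$, and the product of two elements of $\m^{\ell+1}$ is zero in $\A$. By \eqref{evaluation}, $g(a_i)^-$ is a real-linear function of the $\ell$-jet of $g$.

Split $I$ into at most $k/b+1$ \emph{blocks}, each of size at most $b$.

\medskip

{\bf Step 1: Spheres.} Let $i\ne j$ lie in the same block. For $g\in G'$ with $g(a_i)=p$ and $g(a_j)=q$, put
\[\sigma_{ij}(g)=\big(p^-,\ \|\tau q-p^-\|^2\big)\in\A^d\times\A.\]
We think of this as the centre and the squared radius of a sphere through $\tau q$.

If $q$ is fixed, then $\sigma_{ij}(g)$ is a polynomial function of $p^-$. If $p$ is fixed, then it is a polynomial function of $q^-$, because
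\begin{equation}\label{sphere}
\|\tau q-p^-\|^2=\|(\tau q-\tau p)+p^+\|^2=\tau\big(\|a_j-a_i\|^2\big)+2\langle q^--p^-,\,p^+\rangle.
\end{equation}
Thus on every $i$-fibre and on every $j$-fibre, $\sigma_{ij}(g)$ is a real polynomial function of degree at most $2$ of the $\ell$-jet of $g$.

Apply Lemma~\ref{partition} to the point set $\sigma_{ij}(G')$, with a sufficiently large constant $c$. Taking preimages, we obtain a partition of $G'$ into \emph{$(i,j)$-classes}. The image of each class under $\sigma_{ij}$ lies in a tame set of dimension at most $r/\eta$.

For $i\in I$, partition every $i$-fibre into $O(T^\lambda)$ parts, so that the $\ell$-jets of each part lie in one tame set of dimension at most $r$. For every other $j$ in the block of $i$, the images of a part under $\sigma_{ij}$ and $\sigma_{ji}$ lie in tame sets of dimension at most $r$. Hence the part meets $O(T^{2\eta})$ of the $(i,j)$-classes and $O(T^{2\eta})$ of the $(j,i)$-classes. Refine each part by all these partitions, of which there are fewer than $2b$, and call the resulting sets \emph{$i$-pieces}. Every $i$-fibre consists of $O(T^{\lambda+4b\eta})$ pieces.

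\medskip

{\bf Step 2: Bad indices.} For $g\in G'$ and $i\in I$, let $S_i(g)$ be the real linear span of the linear parts of all maps in the $i$-piece of $g$. We call $i$ \emph{bad} for $g$ if there is a nonzero $M\in S_i(g)$ such that
\[\langle M(a_j-a_i),\,M'(a_j-a_i)\rangle=0\]
for all $j\ne i$ in the block of $i$ and all $M'\in S_j(g)$. Otherwise we call $i$ \emph{good}.

Applying Lemma~\ref{orthogonal} to the matrices $M$ that witness badness, we see that each block contains fewer than $\mu$ bad indices. So at most $\mu(k/b+1)\le\theta k$ indices are bad for $g$. By the pigeonhole principle, there is $G''\subseteq G'$ with $|G''|\ge2^{-k}|G'|$ whose elements all have the same set $I'$ of good indices.

\medskip

{\bf Step 3: Recovering the higher terms.} Fix an $i$-piece $Q$. It remains to show that the $(2\ell+1)$-jets of those $g\in Q$ for which $i$ is good lie in a tame set of dimension at most $Nr/\eta$.

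Let $p$ be the common image of $a_i$ under the maps in $Q$, and let $X$ be a tame set of dimension at most $r$ containing their $\ell$-jets. Let $R_1,\dots,R_m$ be a basis of the span $S$ of their linear parts, so that $m\le de$. For every other $j$ in the block of $i$, the piece $Q$ lies in a single $(i,j)$-class. Let $Y_j$ be a tame set of dimension at most $r/\eta$ that contains the $\sigma_{ij}$-image of this entire class.

Suppose that $i$ is good for $g\in Q$. Consider the linear forms
\[M\mapsto\langle M(a_j-a_i),\,g'(a_j)-g'(a_i)\rangle\]
on $S$, where $j\ne i$ runs over the block of $i$, and $g'$ runs over the $j$-piece of $g$. They have no common nonzero root, so we can choose $m$ linearly independent ones. Let these correspond to $(j_1,g_1),\dots,(j_m,g_m)$, and put $(y_\nu,s_\nu)=\sigma_{ij_\nu}(g_\nu)$.

The maps $g_\nu$ and $g$ lie in the same $j_\nu$-piece. Therefore they lie in the same $(i,j_\nu)$-class, and $g_\nu(a_{j_\nu})=g(a_{j_\nu})$. It follows that the $(2\ell+1)$-jet $h$ of $g$ and the pairs $(y_\nu,s_\nu)$ satisfy the following conditions.
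\begin{itemize}
\item[(a)] The image of $h$ in $\J_\ell$ lies in $X$, and $(y_\nu,s_\nu)\in Y_{j_\nu}$ for all $\nu\in[m]$.
\item[(b)] We have $h(\hat a_i)=\tau p$, and the linear part of $h$ is an $\A$-linear combination of $\tau R_1,\dots,\tau R_m$.
\item[(c)] We have $\|h(\hat a_{j_\nu})-y_\nu\|^2=s_\nu$ for all $\nu\in[m]$.
\item[(d)] The $m\times m$ matrix $\Gamma$ with entries $\Gamma_{\nu\alpha}=\big\langle(\tau R_\alpha)(\hat a_{j_\nu}-\hat a_i),\ h(\hat a_{j_\nu})-y_\nu\big\rangle$ is invertible over $\A$.
\end{itemize}
For (b), write the linear part of $g$ in the basis $R_1,\dots,R_m$ and apply $\tau$. For (d), note that the constant term of $\Gamma_{\nu\alpha}$ is the value of the $\nu$-th chosen form at $R_\alpha$.

For fixed $j_1,\dots,j_m$, let $Z$ be the set of \emph{all} tuples $(h,y_1,s_1,\dots,y_m,s_m)$ with $h\in\J_{2\ell+1}$ that satisfy (a)--(d). This set is tame. We claim that the map
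\[Z\to X\times Y_{j_1}\times\dots\times Y_{j_m}\]
that reduces $h$ modulo $\m^{\ell+1}$ and keeps the other coordinates is injective.

Suppose that two tuples, with first coordinates $h$ and $h'$, have the same image. By (b),
\[h'(x)-h(x)=\sum_{\alpha=1}^m\xi_\alpha\,(\tau R_\alpha)(x-\hat a_i)\]
for some $\xi_\alpha\in\A$. The matrix $\sum\xi_\alpha\,\tau R_\alpha$ vanishes modulo $\m^{\ell+1}$. Since the $R_\alpha$ are linearly independent, looking at the terms of lowest degree shows that every $\xi_\alpha$ lies in $\m^{\ell+1}$. Now subtract the equations (c) for $h$ from those for $h'$. The terms that are quadratic in $\xi$ vanish, and we get $2\Gamma\xi=0$. By (d) we have $\xi=0$, which proves the claim.

Consequently, $\dim Z\le r+mr/\eta\le Nr/\eta$. There are $O(1)$ choices of $j_1,\dots,j_m$. The union of the projections of the corresponding sets $Z$ to $\J_{2\ell+1}$ is the required tame set.
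\end{proof}

\subsection{Lowering the order of the jets}\label{secdown}

In this section we decrease the order by one, and gain a factor proportional to $k$ in the dimension. The reason for the gain is that a monomial of degree at most $\ell$ involves the variables of at most $\ell$ points of the pattern.

For $\ell\ge1$, let $\rho\colon\J_\ell\to\J_{\ell-1}$ be the truncation map, and let $\pi_j(h)=h(\hat a_j)$. These maps are real-linear.

\begin{lem}\label{linear}
For every real subspace $W\subseteq\J_\ell$ we have
\[\sum_{j=1}^k\dim\rho(W\cap\ker\pi_j)\le N^2\ell\dim W.\]
\end{lem}

\begin{proof}
Let $U\subseteq\A_\ell$ be the real span of all entries of all elements of $W$. Then $\dim U\le N\dim W$. Order the monomials first by degree and then lexicographically, and let $\ini(u)$ be the smallest monomial that occurs in $u\ne0$. The set $B=\{\ini(u):u\in U\setminus\{0\}\}$ has $\dim U$ elements. Let $B_j$ consist of those monomials in $B$ that contain one of the variables $z_{j1},\dots,z_{je}$. Then
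\[\sum_{j=1}^k|B_j|\le\ell|B|\le N\ell\dim W.\]
So it suffices to show that $\dim\rho(W\cap\ker\pi_j)\le N|B_j|$.

Let $h(x)=Lx+t$ belong to $W\cap\ker\pi_j$. The entries of $L$ lie in $U$, and so do the entries of $Lz_j=-t-La_j$. Suppose that none of these $N$ entries contains a monomial from $B_j$. This imposes at most $N|B_j|$ linear conditions on $h$, so we only need to deduce that $\rho(h)=0$.

Assume that some row $(u_1,\dots,u_e)$ of $L$ is nonzero modulo $\m^\ell$. For every nonzero $u_\beta$ we have $\ini(u_\beta)\in B\setminus B_j$, so the monomials $z_{j\beta}\ini(u_\beta)$ are pairwise distinct. The smallest of them has degree at most $\ell$ and cannot cancel in $\sum_\beta z_{j\beta}u_\beta$. It is therefore the initial monomial of this entry of $Lz_j$, and so it belongs to $B_j$. This is a contradiction. Hence $L$ vanishes modulo $\m^\ell$, and so does $t=-L\hat a_j$.
\end{proof}

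\begin{prop}\label{down}
If $\ell\ge1$ and $(G',I)$ is $(\ell,r,\lambda)$-thin, then there are $G''\subseteq G'$ and $I'\subseteq I$ with $|G''|\ge2^{-k}|G'|$ and $|I'|\ge|I|-\theta k$ such that $(G'',I')$ is
\[\Big(\ell-1,\ \frac{N^2\ell}{\eta\theta k}\,r,\ \lambda+2\eta\Big)\text{-thin}.\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{partition} to the $\ell$-jets of all maps in $G'$. Using (S3), split each class into $O(1)$ smaller classes, each contained in a tame $C^1$ manifold $Y\subseteq\J_\ell$ of dimension at most $r/\eta$ on which all the maps $\pi_j$ and $(\pi_j,\rho)$ have constant rank. For $j\in I$, the jets of any $j$-fibre meet $O(T^{\lambda+2\eta})$ classes.

For such a manifold $Y$, let
\[r_j(Y)=\rank(\pi_j,\rho)|_Y-\rank\pi_j|_Y.\]
Then $r_j(Y)=\dim\rho(W\cap\ker\pi_j)$ for every tangent space $W$ of $Y$. By the constant rank theorem, every nonempty set $Y\cap\pi_j^{-1}(y)$ is a manifold on which $\rho$ has rank $r_j(Y)$. Hence $\rho\big(Y\cap\pi_j^{-1}(y)\big)$ is a tame set of dimension at most $r_j(Y)$.

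By Lemma~\ref{linear} we have $\sum_jr_j(Y)\le N^2\ell r/\eta$. So all but at most $\theta k$ indices $j$ satisfy
\begin{equation}\label{small}
r_j(Y)\le\frac{N^2\ell}{\eta\theta k}\,r.
\end{equation}
Assign to each $g\in G'$ the set of those $j\in I$ that satisfy \eqref{small} for the manifold of its class. Let $I'$ be the most frequently assigned set, and let $G''$ consist of the maps to which it is assigned.

Consider the fibre $\{g\in G'':g(a_j)=p\}$ with $j\in I'$. By \eqref{evaluation}, its $(\ell-1)$-jets are covered by the sets $\rho\big(Y\cap\pi_j^{-1}(\tau p)\big)$, one for each class that it meets. Together with \eqref{small}, this proves the proposition.
\end{proof}

\begin{remark}
Starting from $\ell=0$ and $r=N$, one application of each proposition gives $r=N^4/(\eta^2\theta k)$. With $\theta=\frac14$ and $\eta$ of order $k^{-1/2}$, this already leads to the exponent $1+O_d(k^{-1/2})$. Higher jets do better, because reaching order $\ell$ takes only about $\log\ell$ applications of Proposition~\ref{up}, after which Proposition~\ref{down} can be applied $\ell$ times.
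\end{remark}

\subsection{Upper bound}\label{secupper}

We now prove the upper bound in Theorem~\ref{main}. Since $F^d_A(n)\le n^k$, by increasing $C_d$ we may assume that $k$ is sufficiently large in terms of $d$.

Let $s$ be the least positive integer with $2^s-1>(s+1)\log k$. Then $2^s=O(\log k\log\log k)$. Put
\[\ell_0=2^s-1,\qquad\theta=2^{-s-2},\qquad\eta=\frac{2^{s+1}N^2}{\theta k}.\]
For large $k$ we have $\eta<1$ and $\theta k\ge2\mu$. Also $N\le N/\eta\le k$.

The pair $(G,[k])$ is $(0,N,0)$-thin, because $\dim\J_0=N$. Apply Proposition~\ref{up} $s$ times. The order takes the values $0,1,3,\dots,\ell_0$, and the dimension parameter becomes $N(N/\eta)^s\le k^{s+1}$. Then apply Proposition~\ref{down} $\ell_0$ times. The order returns to $0$, and by the choice of $\eta$ each application multiplies the dimension parameter by at most $\frac12$.

We arrive at a $(0,r,\lambda)$-thin pair $(G',I)$ with
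\[|G'|=\Omega(T),\qquad|I|\ge k-(s+\ell_0)\theta k\ge\frac k2,\qquad r\le k^{s+1}2^{-\ell_0}<1,\]
and, with $b=\lceil2\mu/\theta\rceil$,
\[\lambda=(4bs+2\ell_0)\eta=O_d\Big(\frac{s\,8^s}{k}\Big)=O_d\Big(\frac{\log^4k}{k}\Big).\]
In particular, we may assume that $\lambda\le\frac12$.

Take any $j\in I$. A tame set of dimension less than $1$ has $O(1)$ points, so every $j$-fibre of $G'$ has $O(T^\lambda)$ elements. There are at most $n$ such fibres, and hence $T=O(nT^\lambda)$. We conclude that
\[T=O\left(n^{1/(1-\lambda)}\right)=O\left(n^{1+2\lambda}\right),\]
which finishes the proof of Theorem~\ref{main}.\qed

\section{Bounds for similar copies and braced chains}

\begin{proof}[Proof of Theorem~\ref{similar}]
Let $\kappa=C_d\log^4k/k$, and let $P\subset\R^d$ have $n$ points. For $t>0$, let $P_t$ be the set of points that belong to some similar copy of $A$ in $P$ with ratio $t$. Applying Theorem~\ref{main} to $t^{-1}P_t$, we see that there are $O(|P_t|\,n^\kappa)$ copies with this ratio.

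For every $p\in P_t$ there are $q\in P$ and $i\ne j$ with $\|p-q\|=t\|a_i-a_j\|$. Since $(p,q,i,j)$ determines $t$, we have $\sum_t|P_t|\le k^2n^2$. Summing over $t$ gives the bound $O(n^{2+\kappa})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{braced}]
Let $E$ be the field generated by the $\delta_{ij}$. Its transcendence degree is $d(k+1)-\binom{d+1}2$.

Any $d+1$ consecutive points of a braced chain are affinely independent, because their Cayley--Menger determinant is a nonzero rational polynomial in the $\delta_{ij}$. So each point after the first $d$ has at most two possible positions, given the preceding $d$ points. Thus the braced chains form at most $2^k$ congruence classes. By Theorem~\ref{main}, it suffices to find a generic pattern in each class.

Choose a representative $A_0$ whose first point is the origin and whose $(i+1)$-st point lies in the span of the first $i$ coordinate vectors, for $i\le d$. Solving for the points one at a time shows that all coordinates of $A_0$ are algebraic over $E$. Consider the isometry
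\[g(x)=(\mathrm{Id}-S)(\mathrm{Id}+S)^{-1}x+t,\]
where $S$ is skew-symmetric, and the $\binom{d+1}2$ free entries of $S$ and $t$ are algebraically independent over $E$. Let $E'$ be the field generated by the $d(k+1)$ coordinates of $g(A_0)$.

The $\delta_{ij}$ are algebraic over $E'$, and hence so are the coordinates of $A_0$. Since $A_0$ affinely spans $\R^d$, the entries of $g$, and therefore those of $S$ and $t$, are also algebraic over $E'$. Thus $E'$ has transcendence degree $d(k+1)$, which means that $g(A_0)$ is generic.
\end{proof}

\section{Concluding remarks}

We did not optimise the power of the logarithm in Theorem~\ref{main}. Some loss appears to be inherent in our argument, which uses jets of order at least $\log k$. The lower bound seems more likely to give the correct order.

\begin{pro}
Is it true that $F^d_A(n)=O(n^{1+C_d/k})$ for every generic $k$-point pattern $A$ and every $d\ge3$, with a suitable constant $C_d$?
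\end{pro}

The constant $C_d$ depends on quantifier elimination through Lemma~\ref{orthogonal}, and we have not estimated it. In $\R^3$, Theorem~\ref{known} shows that generic triangles have $\Omega(n^{4/3})$ copies, while Theorem~\ref{main} shows that large generic patterns have far fewer.

\begin{pro}
What is the least $k$ such that $F^3_A(n)=o(n^{4/3})$ for every generic $k$-point pattern $A$ in $\R^3$?
\end{pro}

Finally, it would be interesting to weaken the genericity assumption. A large transcendence degree alone is not enough. Indeed, an extremal point--line configuration gives $n$ unit vectors in $\R^3$ with $\Omega(n^{4/3})$ orthogonal pairs. Taking $k$ dilates of this set shows that any pattern contained in two intersecting perpendicular lines has $\Omega(n^{4/3})$ copies.

\begin{pro}
Let $(a_1,a_2,\dots)$ be a sequence of distinct points in $\R^3$, and let $A_k=(a_1,\dots,a_k)$. For which sequences do we have
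\[\lim_{k\to\infty}\ \limsup_{n\to\infty}\frac{\log F^3_{A_k}(n)}{\log n}=1\,?\]
\end{pro}

\end{document}
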